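\documentclass[11pt,a4paper]{amsart}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\add}{\opname{add}}
\newcommand{\rk}{\opname{rk}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On $2$-Calabi-Yau categories generated in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each object of a Hom-finite $2$-Calabi-Yau triangulated
category is the cone of a morphism in the additive closure of a fixed
object, which need not be rigid. We show that each class in the rational
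Grothendieck group then has a positive multiple represented by a rigid
object. If direct factors of cones are allowed, as in Rouquier's
definition of the dimension, the conclusion holds asymptotically.
It follows that a $2$-periodic $2$-Calabi-Yau category of Rouquier
dimension at most one has a positive semidefinite Euler form. This is
a partial answer to B.~Keller's question on the relation between the
Calabi-Yau dimension and Rouquier's dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an infinite field and $\ct$ a $k$-linear triangulated
category with split idempotents and finite-dimensional morphism spaces.
We write $S$ for its suspension functor, $\Ext^i(X,Y)$ for
$\Hom(X,S^iY)$ and $h(X,Y)$ for the dimension of $\Hom(X,Y)$.
The category $\ct$ is {\em $2$-Calabi-Yau} if $S^2$ is a Serre functor.
In this case, each object $X$ carries a linear form $t_X$ on
$\Hom(X,S^2X)$ such that, for each $Y$, the pairing
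\[
\Hom(X,Y)\times\Hom(Y,S^2X)\to k\,,\quad (f,g)\mapsto t_X(gf)
\]
is perfect. An object $X$ is {\em rigid} if $\Ext^1(X,X)=0$.

The first examples of interest to us are the cluster categories of
\cite{BMRRT}, whose triangulated structure was constructed by
Keller \cite{Keller05}. They contain cluster-tilting objects. Such an
object $T$ is rigid, and every object of the category is the cone of a
morphism of $\add T$, cf.\ \cite{KellerReiten}. In particular, the
dimension of the category in the sense of Rouquier \cite{Rouquier} is at
most one. Thus a sufficiently large rigid object forces the category to
be generated in one step. In section~8.2 of \cite{Keller05}, Keller asks
how the Calabi-Yau dimension is related to Rouquier's dimension. In this
article, we prove an implication in the opposite direction: in
Calabi-Yau dimension two, generation in one step forces the existence of
many rigid objects.

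The proof is variational. We measure the size of an object by the
dimension of the space of morphisms it receives from the generator, and
we minimize the normalized size over the multiples of a given class.
Serre duality shows that a minimizer is rigid. A theorem on spaces of
matrices shows that a minimizer exists.

The result is a partial one, and it is much more modest than the main
theorem of \cite{Keller05}. It only concerns Calabi-Yau dimension two
and one generation step. Moreover, when direct factors of cones are
allowed, we do not know whether minimizers exist, and we only obtain
objects which are asymptotically rigid.

In section~\ref{s:examples}, we introduce the two generation conditions
and show by examples that neither generation nor the Calabi-Yau property
can be dropped. The main theorem is stated in section~\ref{s:main}. Its
asymptotic part is proved in section~\ref{s:size}. In
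section~\ref{s:cones}, we compute the size of a generic cone, and in
section~\ref{s:minimizers} we complete the proof.
Section~\ref{s:applications} contains applications to maximal rigid
objects and to Euler forms.

\section{Acknowledgments}

We use several ideas due to others. The vanishing in
lemma~\ref{ss:isotropy} is the ghost lemma, cf.\ \cite{Christensen},
\cite{Rouquier}. Simplifying an object by passing to a non split
extension is a classical device, which was used for preprojective
algebras by Geiss-Leclerc-Schr\"oer \cite{GLS}. Cones of generic
morphisms were studied by Dehy-Keller \cite{DehyKeller}, Derksen-Fei
\cite{DerksenFei} and Plamondon \cite{Plamondon}, for a generator which
is rigid or projective. The piecewise linear formula of
section~\ref{s:cones} is a variant of results of Crawley-Boevey
\cite{CB} and Fei \cite{Fei}.

\section{Examples}
\label{s:examples}

For an object $G$, we denote by $\add G$ the category of direct factors
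of finite sums of copies of $G$. We consider the following conditions.
\begin{itemize}
\item[(C)] There is an object $G$ such that each object of $\ct$ is the
cone of a morphism of $\add G$.
\item[(D)] There is an object $G$ such that each object of $\ct$ is a
direct factor of the cone of a morphism of $\add G$.
\end{itemize}
Clearly (C) implies (D), and (D) implies that the Rouquier dimension of
$\ct$ is at most one. If a positive power of $S$ is isomorphic to the
identity, then (D) is equivalent to this bound, since a generator may be
replaced by the sum of its finitely many shifts.

Condition (C) holds if $\ct$ has a cluster-tilting object, and also if
it has only finitely many indecomposables. It holds for the stable
category of a selfinjective algebra of representation dimension at most
three, because there is then a module $G$ such that each module $X$
occurs in an exact sequence $0\to G_1\to G_0\to X\to 0$ with
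$G_0,G_1\in\add G$. In the last two cases, $G$ need not be rigid.

Let $Q$ be the quiver with two vertices and three parallel arrows. The
orbit category $\cd^b(kQ)/S^2$ is triangulated \cite{PengXiao},
\cite{Keller05}. Each of its objects is of the form $M\oplus SN$ for
modules $M$ and $N$, so that (C) holds with $G=kQ\oplus S(kQ)$. The
expression $h(X,Y)-h(X,SY)$ defines a bilinear form on its Grothendieck
group. It takes the value $-1$ at $(v,v)$, where $v$ is the class of a
module with dimension vector $(1,1)$. Hence each object $Z$ of class
$mv$ satisfies $\dim\Ext^1(Z,Z)\geq m^2$. So condition (C) alone does
not produce rigid representatives, even asymptotically.

On the other hand, the bounded derived category of a complex abelian
surface is $2$-Calabi-Yau and has a non zero rational Grothendieck
group, but it contains no non zero rigid object
\cite[section~15]{Bridgeland}. So the Calabi-Yau property alone does not
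suffice either.

\section{The main theorem}
\label{s:main}

Put $K=K_0(\ct)\otimes\Q$ and write $[Z]$ for the class in $K$ of an
object $Z$. For an object $W$ and an integer $r\geq 1$, put
\[
\delta_{W,r}(Z)=\sum_{i=-1}^{2r-1}(-1)^i\,h(W,S^iZ).
\]

\begin{theorem}
Suppose that $\ct$ is $2$-Calabi-Yau.
\begin{itemize}
\item[a)] Assume {\rm (D)}. For each $v\in K$ and each $\eps>0$, there
are an integer $m\geq 1$ and an object $Z$ such that $[Z]=mv$ and
$\dim\Ext^1(Z,Z)\leq\eps m^2$.
\item[b)] Assume {\rm (C)}. There are finitely many rigid objects
$U_1,\ldots,U_s$ such that each $v\in K$ has a positive integer multiple
which is the class of an object of one of the categories $\add U_j$.
\item[c)] Assume {\rm (C)}. If one of the functions $\delta_{W,r}$ is
positive at some object, then it is positive at some indecomposable
rigid object.
\end{itemize}
\end{theorem}

Part c) gives information even when $K=0$. For example, under condition
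(C), a non zero rigid object exists as soon as there are objects $W$ and
$X$ with
\[
\dim\Hom(W,X)>\dim\Ext^1(W,X)+\dim\Ext^{-1}(W,X).
\]

\section{The size of an object}
\label{s:size}

In this section, we assume that $\ct$ is $2$-Calabi-Yau and that $G$ is
as in condition (D). We put $H=G\oplus SG$ and define the {\em size} of
an object $Z$ to be
\[
|Z|=h(H,Z).
\]

\subsection{Size and extensions}
Consider a triangle
\[
X\to E\to Y\stackrel{\xi}{\to}SX
\]
and an object $W$. The long exact sequence yields
\begin{equation}\label{eq:les}
h(W,E)=h(W,X)+h(W,Y)-\rk\Hom(W,\xi)-\rk\Hom(W,S^{-1}\xi).
\end{equation}
In particular, we have
\begin{equation}\label{eq:size}
|E|\leq |X|+|Y|-\rk\Hom(H,\xi).
\end{equation}
If we apply (\ref{eq:les}) to the objects $S^{-i}W$, where
$-1\leq i\leq 2r-1$, and form the alternating sum, all the ranks cancel
except the two extreme ones. These appear with a positive sign, since
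$-1$ and $2r-1$ are odd. Hence
\begin{equation}\label{eq:super}
\delta_{W,r}(E)\geq\delta_{W,r}(X)+\delta_{W,r}(Y).
\end{equation}

Each object $W$ is a direct factor of an object $C$ occurring in a
triangle
\begin{equation}\label{eq:cone}
G_1\to G_0\to C\stackrel{q}{\to}SG_1
\end{equation}
with $G_0,G_1\in\add G$. Therefore $h(W,Z)\leq h(G_0,Z)+h(SG_1,Z)$, and
this is bounded by a constant multiple of $|Z|$. Taking $W=S^{-1}H$, we
find a constant $\gamma\geq 1$ such that
\begin{equation}\label{eq:shift}
|SZ|\leq\gamma\,|Z|\quad\mbox{for all } Z.
\end{equation}

\subsection{The generator detects half of the self-extensions}
\label{ss:isotropy}
For an object $Z$, let $N(Z)$ be the space of the $\xi\in\Ext^1(Z,Z)$
such that $\Hom(H,\xi)=0$.

\begin{lemma}
We have $\dim N(Z)\leq\frac12\dim\Ext^1(Z,Z)$. In particular, if
$\Hom(H,\xi)$ vanishes for each $\xi\in\Ext^1(Z,Z)$, then $Z$ is rigid.
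\end{lemma}

\begin{proof}
By the Calabi-Yau property, the bilinear form
$(\xi,\eta)\mapsto t_Z(S\eta\circ\xi)$ on $\Ext^1(Z,Z)$ is non
degenerate. So it suffices to show that $S\eta\circ\xi=0$ for all
$\xi,\eta\in N(Z)$. Choose a triangle (\ref{eq:cone}) and a split
epimorphism $p:C\to Z$. The composition of $\xi p$ with $G_0\to C$
vanishes because $\Hom(G,\xi)=0$. Hence $\xi p=uq$ for some
$u:SG_1\to SZ$. Now $\eta\circ S^{-1}u$ vanishes because
$\Hom(G,\eta)=0$. Thus $S\eta\circ\xi p=S\eta\circ uq=0$, and the claim
follows since $p$ is split.
\end{proof}

This is the only place where the Calabi-Yau property enters the proof of
the theorem.

\subsection{Proof of part a)}
Each element of $K_0(\ct)$ is the class of an object, since
$[SX]=-[X]$. So for $v\in K$, we may define the non negative real number
\[
\mu(v)=\inf\,\{\,|Z|/m \;:\; m\geq 1,\ [Z]=mv\,\}.
\]
Let $0<\alpha\leq 1$. Choose $m$ and $Z$ with $[Z]=mv$ and
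$|Z|\leq m(\mu(v)+\alpha)$. For $\xi\in\Ext^1(Z,Z)$, the middle term $E$
of the corresponding triangle has class $2mv$. By (\ref{eq:size}), we
get
\[
2m\,\mu(v)\leq|E|\leq 2|Z|-\rk\Hom(H,\xi),
\]
so that $\rk\Hom(H,\xi)\leq 2m\alpha$. Thus $\Ext^1(Z,Z)/N(Z)$
identifies with a linear space of maps $\Hom(H,Z)\to\Hom(H,SZ)$, all of
rank at most $2m\alpha$.

By a theorem of Flanders \cite{Flanders}, a linear space of
$p\times q$-matrices of rank at most $\rho$ over an infinite field has
dimension at most $\rho\max(p,q)$. Using (\ref{eq:shift}) and
lemma~\ref{ss:isotropy}, we obtain
\[
\dim\Ext^1(Z,Z)\leq 2\cdot 2m\alpha\cdot\gamma\,|Z|
\leq 4\gamma\,(\mu(v)+1)\,\alpha\, m^2 .
\]
It remains to take $\alpha$ small enough.

\section{Generic cones}
\label{s:cones}

\subsection{Spaces of matrices}
\label{ss:matrices}
Let $V$ and $V'$ be finite-dimensional vector spaces and $\cl$ a
subspace of $\Hom_k(V,V')$. For a subspace $U\subset V$, let $\cl U$ be
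the sum of the $f(U)$, $f\in\cl$. Put
\[
c(\cl)=\max_{U\subset V}\,(\dim U-\dim\cl U).
\]
Each element of $\cl\otimes M_m(k)$, considered as a map
$V^m\to V'^{\,m}$, sends $U^m$ into $(\cl U)^m$. So its kernel has
dimension at least $m\,c(\cl)$. We will use the following known theorem
on the non commutative rank, cf.\ \cite{FortinReutenauer},
\cite{DerksenMakam}, \cite{IQS}: {\em for all sufficiently large $m$,
some element of $\cl\otimes M_m(k)$ has a kernel of dimension exactly
$m\,c(\cl)$.} It is usually stated for square matrices, and the general
case follows by adding zero rows or columns.

\subsection{A piecewise linear formula}
\label{ss:formula}
Let $P_1,\ldots,P_n$ be the indecomposable direct factors of $G$. For
$a\in\N^n$, put $P^a=\bigoplus P_i^{a_i}$. For an object $W$ and a
morphism $g$, let $\kappa_W(g)$ be the dimension of the kernel of
$\Hom(W,g)$. We call a function on $\Q_{\geq 0}^{2n}$ {\em polyhedral}
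if it is the maximum of finitely many linear forms with rational
coefficients. Sums of polyhedral functions are polyhedral.

\begin{proposition}
For each object $W$, there is a polyhedral function $c_W$ with the
following properties, where $a,b\in\N^n$.
\begin{itemize}
\item[1)] We have $\kappa_W(g)\geq c_W(a,b)$ for each $g:P^b\to P^a$.
\item[2)] Given finitely many objects $W$, there are an integer
$m\geq 1$ and a morphism $g:P^{mb}\to P^{ma}$ such that
$\kappa_W(g)=m\,c_W(a,b)$ for all of them.
\end{itemize}
\end{proposition}

\begin{proof}
Put $V_i=\Hom(W,P_i)$. Call a family of subspaces $U_i,U'_i\subset V_i$,
$1\leq i\leq n$, {\em admissible} if $\Hom(P_j,P_i)\,U_j\subset U'_i$
for all $i$ and $j$. Define
\[
c_W(a,b)=\max\Big(\sum_j b_j\dim U_j-\sum_i a_i\dim U'_i\Big),
\]
where the maximum is taken over the admissible families. Only finitely
many linear forms occur, so $c_W$ is polyhedral.

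Let $\cl$ be the space formed by the maps
\[
\Hom(W,g):\ \bigoplus_j V_j\otimes k^{b_j}\to\bigoplus_i V_i\otimes k^{a_i},
\qquad g\in\Hom(P^b,P^a).
\]
We claim that $c(\cl)=c_W(a,b)$. For an admissible family, $\cl$ maps
$\bigoplus U_j\otimes k^{b_j}$ into $\bigoplus U'_i\otimes k^{a_i}$.
This shows that $c(\cl)\geq c_W(a,b)$. Conversely, $\cl$ is stable under
right composition with the algebra $B=\prod M_{b_j}(k)$. So we may
replace a subspace $U$ by $BU$ without changing $\cl U$. Hence the
maximum defining $c(\cl)$ is reached at a subspace of the form
$U=\bigoplus U_j\otimes k^{b_j}$, where we take $U_j=0$ if $b_j=0$. Then
$\cl U=\bigoplus U'_i\otimes k^{a_i}$ with
$U'_i=\sum_j\Hom(P_j,P_i)\,U_j$, and this family is admissible. The
claim follows, and so does 1).

The space associated with $(ma,mb)$ is $\cl\otimes M_m(k)$. By
section~\ref{ss:matrices}, for all large $m$, the equality
$\kappa_W(g)=m\,c_W(a,b)$ holds on a non empty Zariski open subset of
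the vector space $\Hom(P^{mb},P^{ma})$. Since $k$ is infinite, finitely
many such subsets have a common point. This proves 2).
\end{proof}

\subsection{Size and weight of a generic cone}
\label{ss:generic}
Let $C(g)$ be the cone of $g:P^b\to P^a$. The space $\Hom(W,C(g))$ is an
extension of the kernel of $\Hom(W,Sg)$ by the cokernel of $\Hom(W,g)$.
Therefore
\[
h(W,C(g))=\sum_i(a_i-b_i)\,h(W,P_i)+\kappa_W(g)+\kappa_{S^{-1}W}(g).
\]
Fix $W$ and $r$ and write $\delta=\delta_{W,r}$. The alternating sum of
these equalities for the objects $S^{-i}W$, $-1\leq i\leq 2r-1$,
telescopes. So there are linear forms $\ell$ and $\ell'$ with integer
coefficients such that
\begin{align*}
|C(g)|&=\ell(a,b)+\kappa_H(g)+\kappa_{S^{-1}H}(g),\\
\delta(C(g))&=\ell'(a,b)-\kappa_{SW}(g)-\kappa_{S^{-2r}W}(g).
\end{align*}
Put
\[
F=\ell+c_H+c_{S^{-1}H}\quad\mbox{and}\quad
D=\ell'-c_{SW}-c_{S^{-2r}W}.
\]
The functions $F$ and $-D$ are polyhedral. By
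proposition~\ref{ss:formula}, they have the following properties.
\begin{itemize}
\item[(i)] For each $g:P^b\to P^a$, we have $|C(g)|\geq F(a,b)$ and
$\delta(C(g))\leq D(a,b)$.
\item[(ii)] For each $(a,b)\in\Q_{\geq 0}^{2n}$, there are an integer
$m\geq 1$ with $ma,mb\in\N^n$ and a morphism $g:P^{mb}\to P^{ma}$ such
that $|C(g)|=mF(a,b)$ and $\delta(C(g))=mD(a,b)$.
\end{itemize}
In particular, $F$ is non negative.

\section{Minimizers exist and are rigid}
\label{s:minimizers}

We now assume that $\ct$ is $2$-Calabi-Yau and that $G$ is as in
condition (C).

\subsection{Proof of part b)}
The classes $[P_i]$ span $K$. Define a surjective map
\[
\pi:\Q_{\geq 0}^{2n}\to K\,,\quad (a,b)\mapsto\sum_i(a_i-b_i)[P_i].
\]
The cone of a morphism $P^b\to P^a$ has class $\pi(a,b)$, and each
object is such a cone. By (i) and (ii), the number $\mu(v)$ is therefore
the infimum of $F$ on $\pi^{-1}(v)$. This is a rational linear program
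which is feasible and bounded below, so the infimum is attained at a
rational point. By (ii), there are an integer $m\geq 1$ and an object
$Z$ with $[Z]=mv$ and $|Z|=m\mu(v)=\mu([Z])$.

Call an object $Z$ {\em minimal} if $|Z|=\mu([Z])$. Such an object is
rigid. Indeed, for $\xi\in\Ext^1(Z,Z)$, the middle term $E$ has class
$2[Z]$, and (\ref{eq:size}) gives
\[
2|Z|=\mu([E])\leq|E|\leq 2|Z|-\rk\Hom(H,\xi).
\]
Thus $\Hom(H,\xi)=0$ for each $\xi$, and lemma~\ref{ss:isotropy}
applies.

The epigraph of $\mu$ is the image of the epigraph of $F$ under a linear
map, so it is a rational polyhedral cone. Hence $K$ is a finite union of
finitely generated rational cones $\sigma_1,\ldots,\sigma_s$ on each of
which $\mu$ is linear. For each generator of $\sigma_j$, choose a
minimal object whose class is a positive multiple of this generator, and
let $U_j$ be the sum of these objects. Since $\mu$ is linear on
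$\sigma_j$, each finite sum of copies of the chosen objects is minimal.
In particular, $U_j$ is rigid. Each $v\in\sigma_j$ has a positive
integer multiple which is the class of such a sum. This proves b).

\subsection{Proof of part c)}
Suppose that $\delta=\delta_{W,r}$ is positive at some object. By
condition (C) and property (i), the function $D$ takes a positive value.
So the rational polyhedron defined in $\Q_{\geq 0}^{2n}$ by $D\geq 1$ is
not empty. Let $\lambda\geq 0$ be the minimum of $F$ on this polyhedron.
By (C), (i) and the homogeneity of $F$ and $D$, we have
\begin{equation}\label{eq:lambda}
|E|\geq\lambda\,\delta(E)\quad\mbox{for each object $E$ with }\delta(E)>0.
\end{equation}
Applying (ii) to a point where the minimum is attained, we find an
integer $m\geq 1$ and an object $Z$ with $\delta(Z)\geq m$ and
$|Z|=m\lambda$.

Let $\xi\in\Ext^1(Z,Z)$ have middle term $E$. By (\ref{eq:super}), we
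have $\delta(E)\geq 2m$. Now (\ref{eq:lambda}) and (\ref{eq:size}) give
\[
2m\lambda\leq|E|\leq 2m\lambda-\rk\Hom(H,\xi).
\]
So $\Hom(H,\xi)=0$ for each $\xi$, and $Z$ is rigid by
lemma~\ref{ss:isotropy}. Since $\delta$ is additive on direct sums, it
is positive at some indecomposable direct factor of $Z$. This completes
the proof of the theorem.

\section{Applications}
\label{s:applications}

\subsection{Maximal rigid objects}
A rigid object $U$ is {\em maximal rigid} if each $X$ such that
$U\oplus X$ is rigid lies in $\add U$. By \cite{BIRS}, \cite{ZhouZhu},
if $U$ is maximal rigid in a $2$-Calabi-Yau category, then each rigid
object is the cone of a morphism of $\add U$. Together with part b),
this yields the following

\begin{corollary}
Suppose that $\ct$ is $2$-Calabi-Yau and satisfies {\rm (C)}. The
classes of the indecomposable direct factors of any maximal rigid object
span $K_0(\ct)\otimes\Q$. If $\ct$ has no non zero rigid object, then
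$K_0(\ct)$ is finite.
\end{corollary}

For the last assertion, note that $K_0(\ct)$ is generated by the
finitely many $[P_i]$ and that $K=0$ by part b).

\subsection{Euler forms}
Suppose that $S^2$ is isomorphic to the identity as a $k$-linear
functor. Then the ranks of the maps in the long exact sequence of a
triangle are $2$-periodic. By (\ref{eq:les}) and its dual, the formula
\[
\chi(X,Y)=h(X,Y)-h(X,SY)
\]
defines a bilinear form on $K$. It is symmetric if $\ct$ is
$2$-Calabi-Yau.

\begin{corollary}
Suppose that $\ct$ is $2$-Calabi-Yau and that $S^2\cong\id$. If the
Rouquier dimension of $\ct$ is at most one, then $\chi$ is positive
semidefinite. If $\ct$ satisfies {\rm (C)}, then $\chi$ is positive
definite.
\end{corollary}

\begin{proof}
In the first case, condition (D) holds. For $v\in K$ and $\eps>0$,
choose $m$ and $Z$ as in part a). Then
$m^2\chi(v,v)=\chi(Z,Z)\geq-\eps m^2$. As $\eps$ is arbitrary, we get
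$\chi(v,v)\geq 0$. In the second case, let $v\neq 0$. By part b), there
is a rigid object $Z$ of class $mv$ for some $m\geq 1$. It is non zero,
so that $m^2\chi(v,v)=h(Z,Z)>0$.
\end{proof}

Thus, in a $2$-periodic category of even Calabi-Yau dimension, a single
object $X$ with $\dim\Ext^1(X,X)>\dim\Hom(X,X)$ forces the Rouquier
dimension to be at least two. The orbit category $\cd^b(kQ)/S^2$ of
section~\ref{s:examples} shows that this fails without the Calabi-Yau
property.

\end{document}
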